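\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathscr L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fu}{\mathfrak u}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\pp}[2]{(\!(#1,#2)\!)}
\newcommand{\introsec}[1]{\par\refstepcounter{subsection}%
  \addcontentsline{toc}{subsection}{\protect\numberline{\thesubsection}#1}%
  \bigskip\noindent\textit{\thesubsection.\ #1.}\quad\ignorespaces}

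\begin{document}

\title{Renormalization Group on Wiener Space:\\[0.2cm]
Short Proofs by Step Functions and Majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Considera and Mailybaev
on the renormalization group (RG) at the Brownian fixed point. For the
spectral theorem, we test the eigenvalue equation on dyadic step
functions, where it can be solved exactly. This also shows that the
integrated Wick powers of white noise are the only eigenvectors of the
linearized RG operator. For the universality of corrections to Donsker's
theorem, we read off the low-order chaos kernels of the walk from a
product formula and bound all the others by one majorant inequality. The
characterization and convergence theorems of white noise analysis are not
needed, and the expansion is obtained in norm, with an optimal error term.
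\end{abstract}

\tableofcontents

\section{Introduction}

\introsec{Renormalization group and Donsker's theorem}
Concatenating two independent random paths and rescaling diffusively is a
renormalization group (RG) transformation that fixes the Wiener measure.
Considera and Mailybaev \cite{CM} studied its linearization on a space of
Hida distributions built from the Haar basis. They found an explicit
family of eigenvectors and proved that this family describes the
corrections to Donsker's invariance principle. Error bounds and asymptotic
expansions in functional limit theorems, for other classes of test
functionals, were obtained earlier by Barbour \cite{Ba}, Wentzell
\cite{We}, and Coutin and Decreusefond \cite{CD}, among others.

The purpose of this paper is to prove the two main theorems of \cite{CM}
by more elementary means, in the same spaces and under the same hypotheses.
No result of \cite{CM} is assumed. The only substantial input is the
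Wiener chaos decomposition.

\introsec{The central limit theorem as a model}
The RG view of the central limit theorem \cite{Si,JL} already displays our
main estimate. Let $\zeta$ be sub-Gaussian, with the same moments as a
standard normal variable up to order $m-1$. Then
$g(z)=e^{-z^2/2}\E e^{z\zeta}=1+O(z^m)$, and $N$ steps of the RG turn $g$
into $g(2^{-N/2}z)^{2^N}$.

In degrees below $2m$, at most one of the $2^N$ factors can contribute a
nonconstant term. The RG is therefore \emph{exactly linear} in these
degrees. In the remaining degrees we need no cancellation. After its
coefficients are replaced by their absolute values, the series is at most
\[
 \exp\bigl(c\min\{r^2,\eta r^m\}\bigr),\qquad \eta=2^{N(1-m/2)},
\]
at $z=r>0$. Bounding the $n$-th coefficient at the radius
$r=\max\{\sqrt n,\eta^{-1/m}\}$ gives, for $n\ge2m$, both a factor
$\eta^2$ and factorial decay in $n$. Since this argument uses only the
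triangle inequality, it still works when the coefficients are tensors.

\introsec{Main results}
Let $\mu_\infty$ be the Wiener measure on $\Omega=C_0([0,1])$, and put
\[
 (F\omega)(t)=2^{-1/2}\omega(2t\wedge1),\qquad
 (G\omega)(t)=2^{-1/2}\omega\bigl((2t-1)\vee0\bigr).
\]
The RG map $\mu\mapsto F_\#\mu*G_\#\mu$ has linearization
$\cL\nu=F_\#\nu*G_\#\mu_\infty+F_\#\mu_\infty*G_\#\nu$ at $\mu_\infty$.
We write $(\cS)$ and $(\cS)^*$ for the spaces of Hida test functionals and
distributions used in \cite{CM}, and $\pp\cdot\cdot$ for their pairing.
These spaces are recalled in Section~\ref{sec:prelim}, and $\cL$ is
extended to $(\cS)^*$ in Section~\ref{sec:dual}.

\begin{definition}[Generalized spectrum]
A \emph{generalized eigenvector} is a nonzero $U\in(\cS)^*$ such that
$\cL U=\lambda U$ for some $\lambda\in\mathbb C$. The numbers $\lambda$
that occur form the set $\sigma(\cL)$.
\end{definition}

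Both theorems involve the numbers and distributions
\[
 \lambda_n=2^{1-n/2},\qquad
 \fU_n=\int_0^1{:}\dot W(t)^n{:}\,dt,\qquad n\ge0,
\]
where $\fU_0=\mu_\infty$; see \eqref{eq:un} and \eqref{eq:Un} for the
precise definition.

\begin{theorem}[Spectral structure]\label{thm:spec}
The operator $\cL$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{Spectrum.} $\sigma(\cL)=\{\lambda_n:n\ge0\}$. In particular,
$\sigma(\cL)\subset\{|z|\le\sqrt2\}\cup\{2\}$.
\item \textbf{Diagonal concentration.} For $n\ge2$, the $n$-th chaos kernel
of any generalized eigenvector is supported on $\{t_1=\dots=t_n\}$.
\item \textbf{Eigenvectors.} The eigenspace of $\lambda_n$ is spanned by
$\fU_n$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{CM}. It adds that the list of eigenpairs
$(\lambda_n,\fU_n)$ is complete.

Next, let $\zeta$ be a real random variable such that, for some $\sigma>0$,
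\begin{equation}\label{eq:hyp}
 \E\zeta=0,\qquad \E\zeta^2=1,\qquad
 \E e^{t\zeta}\le e^{\sigma^2t^2/2}\quad(t\in\mathbb R),
\end{equation}
and let $\kappa_n$ be its cumulants. Given independent copies $\zeta_j$ of
$\zeta$, let $W_N$ be the piecewise linear path that takes the value
$2^{-N/2}(\zeta_1+\dots+\zeta_k)$ at time $k2^{-N}$. For $h$ in the complex
test space $\cS$, the expectation of the Wick exponential along this path is
\[
 Z_N(h)=\E\exp\Bigl(\int_0^1h\,dW_N-\frac12\int_0^1h^2\,dt\Bigr).
\]

\begin{theorem}[Universality of corrections]\label{thm:univ}
Assume \eqref{eq:hyp}. For each $N\ge1$ there is a unique
$\tmu_N\in(\cS)^*$ with $\pp{\tmu_N}{\cE(h)}=Z_N(h)$ for all $h\in\cS$, and
the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{Cumulant expansion.} For $h\in\cS$ and $M\ge3$, the principal
logarithm satisfies
\[
 \log Z_N(h)=\sum_{n=3}^M\frac{\kappa_n}{n!}\,\lambda_n^N\,
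 \pp{\fU_n}{\cE(h)}+O(\lambda_{M+1}^N),\qquad N\to\infty.
\]
\item \textbf{Leading correction.} Let $m\ge3$, and suppose that $\zeta$ has
the standard normal moments up to order $m-1$. Then there are $C,q<\infty$
such that, for all $N\ge1$,
\begin{equation}\label{eq:norm}
 \Bigl\|\tmu_N-\mu_\infty-\sum_{n=m}^{2m-1}\frac{\kappa_n}{n!}\,
 \lambda_n^N\,\fU_n\Bigr\|_{-q}\le C\lambda_m^{2N}.
\end{equation}
In particular, for every $\Phi\in(\cS)$,
\begin{equation}\label{eq:weak}
 \pp{\tmu_N}{\Phi}-\E_{\mu_\infty}\Phi
 =\frac{\kappa_m}{m!}\,\lambda_m^N\,\pp{\fU_m}{\Phi}+O(\lambda_{m+1}^N).
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{CM} and its precise form in
\cite[Section 8]{CM}, where the remainders are $o(\lambda_M^N)$ and
$o(\lambda_m^N)$. The order of the error in \eqref{eq:norm} is optimal when
$\kappa_m\ne0$ (Remark~\ref{rem:sharp}). The pairing $\pp{\tmu_N}{\Phi}$ is
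the expectation of $\Phi$ along the walk (Remark~\ref{rem:exp}).

\introsec{Comparison with earlier arguments}
In \cite{CM}, the distribution $\tmu_N$ is produced by the Potthoff--Streit
characterization theorem \cite{PS}. The leading correction then comes from
the accompanying convergence theorem. Its hypotheses are checked by means
of the cumulant expansion and a separate, telescoping estimate of
$\lambda_m^{-N}(Z_N-1)$. Here Proposition~\ref{prop:tail} both constructs
$\tmu_N$ and controls the remainder. It replaces the two general theorems
and the telescoping estimate, and part (ii) no longer depends on part (i).
On the spectral side, \cite{CM} treats the gap by tensor operator bounds and
the support by a separate iteration. Here the eigenvalue equation is solved
by the single identity of Lemma~\ref{lem:step}.

Several ingredients are borrowed. The formulas \eqref{eq:riemann},
\eqref{eq:second}, \eqref{eq:SL} and \eqref{eq:product} appear, in some
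form, in \cite{CM}, and our proof of Theorem~\ref{thm:univ}(i) is a
condensed version of the Taylor argument given there. Lanconelli \cite{La}
uses Wick products to study normalized sums of independent variables.
Majorant series go back to Cauchy, and the radius $\sqrt n$ is the one used
in proofs of the characterization theorem \cite{PS,KLPSW}. The gain here
comes from combining it with the second radius $\eta^{-1/m}$. Finally,
Lemma~\ref{lem:step} is modeled on the familiar fact that the transfer
operator of the doubling map sends a dyadic step function to a constant in
finitely many steps.

\introsec{Organization of the paper}
Section~\ref{sec:prelim} fixes the spaces, and Section~\ref{sec:dual}
defines $\cL$ on distributions. Theorem~\ref{thm:spec} is proved in
Section~\ref{sec:spec}. Theorem~\ref{thm:univ} is proved in
Section~\ref{sec:donsker}, which relies only on Section~\ref{sec:prelim}.

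\section{Preliminaries}\label{sec:prelim}

Scalars are complex. The pairing $(\cdot,\cdot)$ is bilinear and extends
$(f,h)=\int fh$.

\subsection{Deterministic test and distribution spaces}

The Haar basis of $L^2([0,1])$ consists of $e_{-1,0}=\one$, at level $-1$,
and of the wavelets
\[
 e_{j,k}(t)=2^{j/2}\bigl(\one_{[0,1/2)}-\one_{[1/2,1)}\bigr)(2^jt-k),
 \qquad 0\le k<2^j,
\]
at the levels $j\ge0$. Put $\alpha_j=\sqrt{1+4^j}$ and $a=\alpha_{-1}>1$.
For $p\in\mathbb R$, let $\cS_p$ be the Hilbert space of Haar series with
norm
\[
 |h|_p^2=\sum_{j,k}\alpha_j^{2p}\,|(h,e_{j,k})|^2,
\]
and let $\cS=\bigcap_p\cS_p$. The dual of $\cS_p$ is $\cS_{-p}$. We also
write $|\cdot|_p$ for the Hilbert norm on the symmetric tensor power
$\cS_p^{\hat\otimes n}$.

Let $P_N$ be the projection onto the levels $j<N$, acting on tensors in
every variable. Its range in $L^2([0,1])$ is the space of \emph{$N$-step
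functions}, which has the orthonormal basis
\[
 \phi_{N,k}=2^{N/2}\one_{J_{N,k}},\qquad
 J_{N,k}=[k2^{-N},(k+1)2^{-N}),\qquad 0\le k<2^N.
\]
By polarization, a symmetric $n$-tensor $u$ is determined by the numbers
$(u,h^{\otimes n})$, with $h$ ranging over the dyadic step functions. All
weights $\alpha_j$ are at least $a$, and those removed by $P_N$ are at
least $2^N$. Hence, for $s\ge0$,
\begin{equation}\label{eq:weights}
 |u|_p\le a^{-sn}|u|_{p+s},\qquad |u-P_Nu|_p\le2^{-sN}|u|_{p+s}.
\end{equation}

At most one wavelet of each level is nonzero at a given $t$. Thus
$\delta_t=\sum e_{j,k}(t)e_{j,k}$ satisfies
$|\delta_t|_{-1}^2\le1+\sum_{j\ge0}2^j4^{-j}=3$. This gives the first of
the following bounds, and the second follows from it by duality:
\begin{equation}\label{eq:sup}
 \sup_t|h(t)|\le2|h|_1,\qquad |\phi_{N,k}|_{-1}\le2\cdot2^{-N/2}.
\end{equation}
The map $t\mapsto\delta_t^{\otimes n}$ is bounded and has measurable
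coordinates, so we may define
\begin{equation}\label{eq:un}
 \fu_n=\int_0^1\delta_t^{\otimes n}\,dt\in\cS_{-1}^{\hat\otimes n},
 \qquad (\fu_n,h^{\otimes n})=\int_0^1h^n\,dt .
\end{equation}
Since $P_Nh=2^{N/2}(\phi_{N,k},h)$ on $J_{N,k}$, pairing with
$h^{\otimes n}$ shows that
\begin{equation}\label{eq:riemann}
 \sum_k\phi_{N,k}^{\otimes n}=\lambda_n^N\,P_N\fu_n .
\end{equation}

\subsection{Stochastic test and distribution spaces}

We use two standard facts \cite[Section 1.1]{Nu}. Each
$\Phi\in L^2(\mu_\infty)$ has a unique expansion $\Phi=\sum_nI_n(f_n)$ in
multiple Wiener integrals with symmetric kernels, and
$\E|\Phi|^2=\sum_nn!\,|f_n|_0^2$. The Wick exponential
$\cE(h)=\exp(\int h\,dW-\frac12\int h^2)$ has kernels $h^{\otimes n}/n!$.

Set $\|\Phi\|_p^2=\sum_nn!\,|f_n|_p^2$. The test space $(\cS)$ consists of
the $\Phi$ for which all these norms are finite, with the topology they
generate. Accordingly, its dual $(\cS)^*$ consists of the sequences
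$U=(u_n)_{n\ge0}$ of symmetric tensors such that
$\|U\|_{-q}^2=\sum_nn!\,|u_n|_{-q}^2$ is finite for some $q$. The pairing is
$\pp U\Phi=\sum_nn!\,(u_n,f_n)$. The \emph{$S$-transform} of $U$ is
\begin{equation}\label{eq:S}
 SU(h)=\pp U{\cE(h)}=\sum_n(u_n,h^{\otimes n}),\qquad h\in\cS .
\end{equation}
Replacing $h$ by $zh$ separates the degrees, so the values of $SU$ on dyadic
step functions determine $U$. Finally, $\fU_n$ is the distribution whose only
nonzero kernel is $\fu_n$. Thus
\begin{equation}\label{eq:Un}
 S\fU_n(h)=\int_0^1h^n\,dt,\qquad \pp{\fU_0}{\Phi}=\E_{\mu_\infty}\Phi .
\end{equation}

\section{The dual operator}\label{sec:dual}

The transpose of $\cL$ acts on functionals by
\[
 \cL^*\Phi(\omega)=\E\,\Phi(F\omega+GW)+\E\,\Phi(FW+G\omega),
\]
where $W$ is a Brownian motion. To describe it, put
\[
 F^*h(t)=2^{-1/2}h(t/2),\qquad G^*h(t)=2^{-1/2}h\bigl((t+1)/2\bigr).
\]

\begin{proposition}[Action on kernels]
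For $\Phi=\sum_nI_n(f_n)\in L^2(\mu_\infty)$,
\begin{equation}\label{eq:second}
 \cL^*\Phi=\sum_nI_n\bigl((F^*)^{\otimes n}f_n+(G^*)^{\otimes n}f_n\bigr).
\end{equation}
Moreover, $\|\cL^*\Phi\|_p\le2\|\Phi\|_p$ for every $p\ge0$.
\end{proposition}

\begin{proof}
The maps $F^*$ and $G^*$ are contractions of $L^2([0,1])$. They send level
$j\ge1$ to level $j-1$, and the levels $-1$ and $0$ to level $-1$. As the
weights increase with the level, both maps are contractions of $\cS_p$. The
right side of \eqref{eq:second} therefore has norm at most $2\|\Phi\|_p$.

If $W'$ and $W''$ are independent Brownian motions, then $W=FW'+GW''$ is a
Brownian motion, and $\int h\,dW=\int F^*h\,dW'+\int G^*h\,dW''$. Since
$\int h^2=\int(F^*h)^2+\int(G^*h)^2$, we get
\[
 \cE(h)(W)=\cE(F^*h)(W')\,\cE(G^*h)(W'').
\]
Each factor has mean one, so $\cL^*\cE(h)=\cE(F^*h)+\cE(G^*h)$. This is
\eqref{eq:second} for Wick exponentials, whose span is dense in
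$L^2(\mu_\infty)$ because $S$ is injective. The two terms of $\cL^*\Phi$ are
conditional expectations of $\Phi(W)$, so $\cL^*$ is bounded on
$L^2(\mu_\infty)$, and \eqref{eq:second} holds for all $\Phi$.
\end{proof}

We can now define $\cL$ on $(\cS)^*$, as in \cite{CM}, by
$\pp{\cL U}{\Phi}=\pp{U}{\cL^*\Phi}$. Taking $\Phi=\cE(h)$ gives
\begin{equation}\label{eq:SL}
 S(\cL U)(h)=SU(F^*h)+SU(G^*h).
\end{equation}

\section{Generalized spectral theory}\label{sec:spec}

\subsection{Proof of Theorem \ref{thm:spec} (i) and (iii)}

On $N$-step functions, $\cL^NU$ depends only on one number for each chaos
kernel of $U$.

\begin{lemma}[Iterates on step functions]\label{lem:step}
Let $U=(u_n)\in(\cS)^*$ and $c_n=(u_n,\one^{\otimes n})$. For every $N$-step
function $h$,
\[
 S(\cL^NU)(h)=\sum_kSU\bigl((\phi_{N,k},h)\one\bigr)
 =\sum_nc_n\lambda_n^N\int_0^1h^n\,dt .
\]
\end{lemma}

\begin{proof}
Iterating \eqref{eq:SL} gives the sum of the values of $SU$ at the $2^N$
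functions $t\mapsto2^{-N/2}h((t+k)/2^N)$. The $k$-th of these is the
constant $(\phi_{N,k},h)$. The second equality follows from \eqref{eq:S}
and \eqref{eq:riemann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec} (i) and (iii)]
A change of variables gives
$\int(F^*h)^n+\int(G^*h)^n=\lambda_n\int h^n$. By \eqref{eq:SL}, this says
that $\cL\fU_n=\lambda_n\fU_n$.

Conversely, let $\cL U=\lambda U$ with $U\ne0$. Choose a dyadic step function
$f$ with $SU(f)\ne0$, and put $h(t)=\sqrt2f(2t\bmod1)$. Then
$\lambda SU(h)=2SU(f)$ by \eqref{eq:SL}, so $\lambda\ne0$.

Now let $h$ be any $N$-step function. Applying Lemma~\ref{lem:step} to $zh$
and comparing powers of $z$, we find
\begin{equation}\label{eq:solve}
 \lambda^N(u_n,h^{\otimes n})=c_n\lambda_n^N(\fu_n,h^{\otimes n}).
\end{equation}
The case $h=\one$, $N=1$ reads $(\lambda-\lambda_n)c_n=0$. Hence
$c_n\lambda_n^N=c_n\lambda^N$, and \eqref{eq:solve} gives $u_n=c_n\fu_n$ for
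all $n$. Some $c_n$ is nonzero because $U\ne0$, and then
$\lambda=\lambda_n$. Since the $\lambda_n$ are distinct, all the other
coefficients vanish, and $U=c_n\fU_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec} (ii)}

\begin{proof}
By the classification just proved, it suffices to show that $(\fu_n,f)=0$
for every test kernel $f$ whose support misses the diagonal. For large $N$
this compact support misses every cube $J_{N,k}^n$, so $(P_N\fu_n,f)=0$ by
\eqref{eq:riemann}. Let $N\to\infty$ and use \eqref{eq:weights}.
\end{proof}

\section{Donsker approximations and universality of corrections}
\label{sec:donsker}

Throughout this section we assume \eqref{eq:hyp} and fix $m\ge3$ such that
$\zeta$ has the standard normal moments up to order $m-1$. The choice $m=3$
is always allowed. We put $\eta=\lambda_m^N\le1$. Unless stated otherwise,
constants do not depend on $N$.

\subsection{The product formula}

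Write $g(z)=e^{-z^2/2}\E e^{z\zeta}=\sum_nb_nz^n$. Multiplying the two power
series and using \eqref{eq:hyp}, we have
\begin{equation}\label{eq:gbar}
 \bar g(r):=\sum_n|b_n|r^n\le e^{r^2/2}\,\E e^{r|\zeta|}
 \le2e^{(1+\sigma^2)r^2/2},\qquad r\ge0.
\end{equation}
Near the origin $g=e^\psi$, where $\psi(z)=\sum_{n\ge m}\kappa_nz^n/n!$.
Consequently,
\begin{equation}\label{eq:b}
 b_0=1,\qquad b_n=0\quad(0<n<m),\qquad
 b_n=\frac{\kappa_n}{n!}\quad(m\le n<2m).
\end{equation}
We have $\dot W_N=\sum_k\zeta_{k+1}\phi_{N,k}$ and
$\int h^2=\int(h-P_Nh)^2+\sum_k(\phi_{N,k},h)^2$. By independence,
\begin{equation}\label{eq:product}
 Z_N(h)=\exp\Bigl(-\frac12\int_0^1(h-P_Nh)^2\,dt\Bigr)
 \prod_{k=0}^{2^N-1}g\bigl((\phi_{N,k},h)\bigr).
\end{equation}

\subsection{The walk as a Hida distribution}

For a sequence $U=(u_n)$ with $u_n\in\cS_{-m}^{\hat\otimes n}$, define the
\emph{majorant}
\[
 [U]_r=\sum_n|u_n|_{-m}\,r^n,\qquad r>0.
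\]
If it is finite for all $r$, the series $SU(h)=\sum_n(u_n,h^{\otimes n})$
converges absolutely. The Wick product $U\diamond V$ of two such sequences
has kernels $\sum_{j\le n}u_j\mathbin{\hat\otimes}v_{n-j}$. Symmetrization
does not increase the Hilbert tensor norm, so
\[
 [U\diamond V]_r\le[U]_r[V]_r,\qquad S(U\diamond V)=SU\cdot SV .
\]
We identify $1$ with the sequence $(1,0,0,\dots)$.

\begin{lemma}[Majorants]\label{lem:maj}
The exponential and the product in \eqref{eq:product} equal $SD(h)$ and
$SV(h)$, respectively, for sequences $D$ and $V$ that satisfy
\[
 [D-1]_r\le e^{\eta^2r^2}-1,\qquad
 [V]_r\le\exp\bigl(c\min\{r^2,\eta r^m\}\bigr),\qquad r>0,
\]
with a constant $c$.
\end{lemma}

\begin{proof}
The tensor $w=\sum_{j\ge N}\sum_ke_{j,k}^{\otimes2}$ satisfies
$(w,h^{\otimes2})=\int(h-P_Nh)^2$ and
\[
 |w|_{-m}\le\sum_{j\ge N}2^j4^{-mj}\le2\cdot2^{-(2m-1)N}\le2\eta^2 .
\]
Take $D=\sum_{\ell\ge0}(-w/2)^{\diamond\ell}/\ell!$.

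Let $V$ be the Wick product of the $2^N$ sequences
$(b_n\phi_{N,k}^{\otimes n})_{n\ge0}$. By \eqref{eq:sup}, we have
$[V]_r\le\bar g(2s)^{2^N}$ with $s=2^{-N/2}r$. If $s\le1$, then
$\bar g(2s)\le1+\bar g(2)s^m$ by \eqref{eq:b}. If $s\ge1$, then
$\bar g(2s)\le e^{(3+2\sigma^2)s^2}$ by \eqref{eq:gbar}. In both cases
$\bar g(2s)\le\exp(c\min\{s^2,s^m\})$, with
$c=\max\{\bar g(2),3+2\sigma^2\}$. It remains to note that $2^Ns^2=r^2$ and
$2^Ns^m=\eta r^m$.
\end{proof}

\begin{proposition}[High-order kernels]\label{prop:tail}
Let $(u_n)=D\diamond V$. There is $q\ge m$, independent of $N$, such that
\begin{equation}\label{eq:tail}
 \sqrt{n!}\,|u_n|_{-q}\le\eta^2\,n^m2^{-n},\qquad n\ge2m .
\end{equation}
In particular, $\tmu_N:=D\diamond V$ belongs to $(\cS)^*$, and it is the
unique Hida distribution with $S$-transform $Z_N$.
\end{proposition}

\begin{proof}
Take $r=\max\{\sqrt n,\eta^{-1/m}\}$. Whichever of its two values $r$ has,
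Lemma~\ref{lem:maj} gives
\[
 |u_n|_{-m}\,r^n\le[D]_r[V]_r
 \le\exp\bigl(\eta^2r^2+c\min\{r^2,\eta r^m\}\bigr)\le e^{(1+c)n}.
\]
On the other hand,
$r^n=r^{2m}r^{n-2m}\ge\eta^{-2}n^{n/2-m}\ge\eta^{-2}n^{-m}\sqrt{n!}$. Thus
\[
 \sqrt{n!}\,|u_n|_{-m}\le\eta^2n^me^{(1+c)n}.
\]
Choose $q$ with $a^{q-m}\ge2e^{1+c}$. Then \eqref{eq:weights} gives
\eqref{eq:tail}, and so $\|D\diamond V\|_{-q}<\infty$. The $S$-transform of
$D\diamond V$ is $Z_N$ by \eqref{eq:product}, and $S$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ} (i)}

\begin{proof}
Fix $h\in\cS$. By \eqref{eq:weights} and \eqref{eq:sup}, the function $h$ is
bounded and $\sup|h-P_Nh|=O(2^{-MN})$. For large $N$, formula
\eqref{eq:product} therefore reads $Z_N(h)=e^{L_N}$, where
\begin{align*}
 L_N&=-\frac12\int_0^1(h-P_Nh)^2\,dt+2^N\int_0^1\psi(2^{-N/2}P_Nh)\,dt\\
 &=2^N\int_0^1\psi(2^{-N/2}h)\,dt+O\bigl(2^{(1/2-M)N}\bigr)\\
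 &=\sum_{n=3}^M\frac{\kappa_n}{n!}\,\lambda_n^N\int_0^1h^n\,dt
   +O(\lambda_{M+1}^N).
\end{align*}
The second line uses that $\psi$ is Lipschitz near $0$, and the third is
Taylor's formula. Since $L_N\to0$, it is the principal logarithm of $Z_N(h)$
for large $N$. Now use \eqref{eq:Un}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ} (ii)}

\begin{proof}
By \eqref{eq:tail}, the kernels of order $n\ge2m$ contribute $O(\eta^2)$ to
the norm in \eqref{eq:norm}. It remains to treat the finitely many orders
$n<2m$. Write $V=(v_n)$. By Lemma~\ref{lem:maj},
\[
 |u_n-v_n|_{-m}\le[D-1]_1[V]_1\le(e^{\eta^2}-1)e^c=O(\eta^2).
\]
By \eqref{eq:b}, two nonconstant terms in the product defining $V$ have total
degree at least $2m$. Hence $v_0=1$, $v_n=0$ for $0<n<m$, and, by
\eqref{eq:riemann},
\[
 v_n=b_n\sum_k\phi_{N,k}^{\otimes n}
 =\frac{\kappa_n}{n!}\,\lambda_n^N\,P_N\fu_n,\qquad m\le n<2m .
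\]
Finally, \eqref{eq:weights} gives
$|\fu_n-P_N\fu_n|_{-m}\le2^{-(m-1)N}|\fu_n|_{-1}=O(\eta^2)$. This proves
\eqref{eq:norm}. Pairing with $\Phi$ gives \eqref{eq:weak}, because the
$\lambda_n$ decrease and $\lambda_m^2=\lambda_{2m-2}\le\lambda_{m+1}$.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
For small $z$, formula \eqref{eq:product} gives
$Z_N(z\one)=\exp\bigl(\sum_{n\ge m}\kappa_n\lambda_n^Nz^n/n!\bigr)$. The
coefficient of $z^{2m}$ is
\[
 (u_{2m},\one^{\otimes2m})
 =\frac12\Bigl(\frac{\kappa_m}{m!}\Bigr)^2\lambda_m^{2N}
 +\frac{\kappa_{2m}}{(2m)!}\,\lambda_{2m}^N .
\]
Since $\lambda_{2m}=\lambda_m^2/2$, the order of the error in
\eqref{eq:norm} cannot be improved when $\kappa_m\ne0$, even by extending the
sum to more terms.
\end{remark}

\begin{remark}[Pairings are expectations]\label{rem:exp}
The law of $W_N$ is singular with respect to $\mu_\infty$, so evaluating
$\Phi\in(\cS)$ along the walk requires a choice of version. In \cite{CM} the
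expectation is understood as $\pp{\tmu_N}{\Phi}$. This agrees with the
expectation of the standard pointwise version \cite{KY}, namely
$\Phi(\omega)=\sum_nn!\,(y_n,f_n)$, where $Y=(y_n)$ is defined by
$SY(h)=\exp((\dot\omega,h)-\frac12\int h^2)$.

Indeed, fix $N$ and take $\omega=W_N$. Since $|\phi_{N,k}|_{-m}\le1$ and
$|\sum e_{j,k}^{\otimes2}|_{-m}\le3$, we have
$[Y]_r\le\exp(r\sum_{k\le2^N}|\zeta_k|+2r^2)$. By \eqref{eq:hyp},
$\E[Y]_r\le Ke^{Kr^2}$ for some $K=K(N)$. The choice $r=\sqrt n$ gives
$\sqrt{n!}\,\E|y_n|_{-m}\le Ke^{Kn}$, so \eqref{eq:weights} yields
$\E|\Phi(W_N)|\le2K\|\Phi\|_p$ for large $p$. Thus $\Phi\mapsto\E\Phi(W_N)$ is
a Hida distribution with $S$-transform $Z_N$, and it equals $\tmu_N$.
\end{remark}

\end{document}
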